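\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\tr}{\operatorname{tr}}
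\newcommand{\norm}{\operatorname{N}}
\newcommand{\adeg}{\operatorname{\widehat{deg}}}
\newcommand{\pp}{\frac{\partial\bar\partial}{\pi i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Bad primes of genus two curves with biquadratic CM]{A direct approach to the bad primes of genus two curves with biquadratic complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider genus two curves whose Jacobian is a product of two isogenous CM elliptic curves. Bruinier, Yang, and Yu bounded the primes of stable bad reduction of such a curve and showed that there is always at least one. We give short proofs of both theorems, for arbitrary CM orders. The bound is the degree estimate for a single inseparable isogeny. The existence follows by computing one arithmetic degree on the Jacobian in two ways. No Shimura varieties or modular forms are used.
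\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth, projective, geometrically connected curve of genus two over a number field. A rational prime $p$ is a prime of \emph{stable bad reduction} of $C$ if the stable model of $C$ has a singular fiber above $p$. When the Jacobian $J(C)$ has complex multiplication, it acquires good reduction everywhere over a finite extension \cite{ST}. The curve can still degenerate, but only to two elliptic curves meeting in a point. One would like to know at which primes this can happen, and whether it must happen at all.

If the CM field is biquadratic, then $J(C)$ is geometrically a product of two elliptic curves with CM by the same imaginary quadratic field \cite[Corollary 10.6.3]{BL}. For the square of an elliptic curve with CM by a maximal order of discriminant $d$, Lorenzo Garc\'ia, Ritzenthaler, and Rodr\'iguez Villegas \cite{GRV} obtained the bound $p\le |d|/4$. The general case was settled by Bruinier, Yang, and Yu \cite[Theorems 1.1 and 1.2]{BYY}, and the aim of this paper is to give simpler proofs of their two theorems. We denote the quadratic order of discriminant $\delta$ by $\co_\delta$.

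\begin{theorem}\label{thm:bound}
Suppose that $J(C)\cong E_1\times E_2$ over $\ol\Q$, where the rings $\End(E_i)=\co_{d_i}$ are orders in one imaginary quadratic field $k$. Put $D=\lcm(|d_1|,|d_2|)$. Then every prime $p$ of stable bad reduction of $C$ satisfies $p\le D/4$, and either $p$ divides $D$ or $p$ is inert in $k$.
\end{theorem}

In \cite[Theorem 1.1]{BYY} the divisibility is printed as $p\mid\frac D4$. For odd $p$ this means the same. For $p=2$ it has to be read as $p\mid D$, which is the statement proved in \cite[Theorem 7.1(2)]{BYY}; Example~\ref{ex:28} shows that the literal reading would be false.

\begin{theorem}\label{thm:exist}
If $J(C)$ has CM by a biquadratic field, then $C$ has at least one prime of stable bad reduction.
\end{theorem}

Our argument also yields the sharper bound of \cite[Theorem 7.1(2)]{BYY}.

\begin{theorem}\label{thm:sharp}
In the situation of Theorem~\ref{thm:bound} we have $p\le \frac14\sqrt{d_1d_2}$, except possibly when $\{d_1,d_2\}=\{-3,-3p^2\}$ and $p$ is split or ramified in $\Q(\sqrt{-3})$.
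\end{theorem}

In \cite{BYY} these results are deduced from an exact formula for the arithmetic intersection of a CM cycle with a Humbert surface. That formula rests on Borcherds products, Schofer's CM value formula, and a Faltings height computation. The bounds then come from local Whittaker functions. The existence comes from the CM value formula for higher Green functions, by a positivity argument due to Li \cite{Li}. We neither use nor reprove the exact formula, or its positivity for Humbert surfaces of discriminant greater than one.

Here is the idea behind Theorem~\ref{thm:bound}. At a bad prime the reduced Jacobian is a polarized product $F_1\times F_2$. A generator $\omega$ of $\co_{-D}$ acts on it by a $2\times2$ matrix, with an off-diagonal entry $b\colon F_1\to F_2$. The Rosati involution gives $4\deg b\le D$. Since $\omega$ is a scalar on the tangent space, $b$ is inseparable, and so
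\[
p\le \deg b\le D/4
\]
unless $b=0$. The latter can only occur if $p$ divides the conductor of $\co_{-D}$. The use of such matrices to bound bad primes goes back to Goren and Lauter \cite{GL}, who treated primitive quartic CM fields. The tangent space was brought into this method in genus three by K{\i}l{\i}\c{c}er et al.\ \cite{KLLNOS}. The proof in \cite{GRV} is different, but it also rests on a divisibility by $p$, that of a Gram determinant of special endomorphisms.

For Theorem~\ref{thm:exist}, assume that $C$ has good reduction everywhere. Let $h$ be the arithmetic degree of the suitably metrized theta bundle along the zero section of the Jacobian. We compare $h$ with a sum $\kappa$ of archimedean constants. The geometry of the difference map $C\times C\to J(C)$ gives
\[
2\kappa+5h=0 .
\]
On the other hand, $J(C)$ has Picard number four, so it carries three independent symmetric line bundles which are trivial on $C$. They give
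\[
2\kappa+3h=0\qquad\text{and}\qquad h\neq0,
\]
a contradiction. The first relation is not new. It is a special case of an identity of Zhang \cite[Corollary 1.3.3]{Zh}, and related formulas in genus two were found by Bost, Mestre, and Moret-Bailly \cite{BMM}. We include its short proof. The observation we add is that maximal Picard number forces the second relation.

The paper has the following structure. Section~\ref{sect:bound} contains the proof of Theorem~\ref{thm:bound}. In Section~\ref{sect:sharp} we refine it to obtain Theorem~\ref{thm:sharp} and a bound for arbitrary Humbert surfaces. Section~\ref{sect:exist}, which is independent of the preceding two, proves Theorem~\ref{thm:exist}. We close with an example and some comments in Section~\ref{sect:example}.

\section{The CM action on a decomposable fiber}\label{sect:bound}

\subsection{Set-up}\label{sect:setup}
We keep the hypotheses of Theorem~\ref{thm:bound} and write $A=J(C)$. Let $d$ be the discriminant of $k$, and put
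\[
d_i=f_i^2d,\qquad f=\lcm(f_1,f_2),\qquad \co_k=\Z[\omega_0],\qquad \omega=f\omega_0 .
\]
Then $D=f^2|d|$, and $\co=\Z[\omega]=\co_{d_1}\cap\co_{d_2}$ has discriminant $-D$. We work over a number field $K$ with $k\subset K\subset\C$. We take it so large that the isomorphism $A\cong E_1\times E_2$ and all endomorphisms of $A$ are defined over $K$, that $A$ has good reduction everywhere, and that $C$ has a stable model over $\co_K$.

Write $E_i(\C)=\C/\mathfrak a_i$ with $\mathfrak a_i\subset k$, and $\Lambda=\mathfrak a_1\oplus\mathfrak a_2$. Then
\[
\End(A)=\End_\co(\Lambda)\subset\End^0(A)=\Mat_2(k).
\]
The center $k$ acts on $\Lie(A)$ by scalars. The Rosati involution $\dagger$ of the theta polarization preserves the center and is positive, so it is complex conjugation on $k$.

Fix a prime of $K$ above $p$, and denote geometric special fibers there by a tilde. Reduction embeds $\End(A)$ into $\End(\wt A)$, compatibly with $\dagger$. The Lie algebra of the N\'eron model is a lattice in $\Lie(A)$, and therefore
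\begin{equation}\label{eq:scalar}
\text{$\omega$ acts on $\Lie(\wt A)$ by a scalar.}
\end{equation}
We use Deuring's description of $\End(\wt E_i)$, see \cite[Chapter 13]{La}. If $p$ splits in $k$, it is the order of $k$ whose conductor is the prime-to-$p$ part of $f_i$. Otherwise it is a maximal order in the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. As $A$ is isogenous to $E_1^2$, we have $\End^0(\wt A)=\Mat_2(\End^0(\wt E_1))$, with $k$ embedded diagonally.

\begin{lemma}\label{lem:lift}
Let $x\in\End(\wt A)$.
\begin{enumerate}
\item If $x\omega\ne\omega x$, then $p$ is not split in $k$.
\item If $x\omega=\omega x$, then $x\in\End(A)[1/p]$. If moreover $p\nmid f$, then $x\in\End(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p$ splits, then $k$ is the center of $\End^0(\wt A)$. This gives (1).

The field $k$ is always its own commutant in $\End^0(\wt E_1)$, so its commutant in $\End^0(\wt A)$ is $\Mat_2(k)$. Thus in (2) the element $x$ lies in the order $R=\End^0(A)\cap\End(\wt A)$. Suppose that $y\in R$ and $\ell y\in\End(A)$ for a prime $\ell\ne p$. Then $\ell y$ kills $A[\ell]\cong\wt A[\ell]$, so $y\in\End(A)$. Hence $R/\End(A)$ is a $p$-group.

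If $p\nmid f$, then $\co_{(p)}=\co\otimes\Z_{(p)}$ is a semilocal Dedekind domain, and $\Lambda\otimes\Z_{(p)}$ is free over it. So $\End(A)\otimes\Z_{(p)}\cong\Mat_2(\co_{(p)})$ is a maximal order, and $R=\End(A)$.
\end{proof}

\subsection{The off-diagonal isogeny}\label{sect:offdiag}
Now assume that the stable model of $C$ is singular at the chosen prime. Since $A$ has good reduction, the geometric fiber consists of two elliptic curves $F_1,F_2$ meeting in one point, and $\wt A=F_1\times F_2$ with the product polarization (see e.g.\ \cite[Section 4]{GL}). Let $e\in\End(\wt A)$ be the projector onto $F_1$. Then
\begin{equation}\label{eq:e}
e\notin\End(A).
\end{equation}
Indeed, $e=e^2=e^\dagger$ would otherwise split $A$ as a polarized product, whereas the theta divisor of $A$ is the irreducible curve $C$.

For $\xi\in\End(\wt A)$ let $b(\xi)\colon F_1\to F_2$ be the lower left entry of the matrix of $\xi$.

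\begin{lemma}\label{lem:degree}
Let $\xi\in k\cap\End(\wt A)$. Then $4\deg b(\xi)\le|\xi-\bar\xi|^2$, and $b(\xi)=0$ if and only if $\xi$ commutes with $e$.
\end{lemma}

\begin{proof}
The involution $\dagger$ transposes a matrix and replaces each entry by its dual. Since $\xi+\xi^\dagger$ is an integer, we have
\[
\xi=\begin{pmatrix}a&-b^\vee\\ b&a'\end{pmatrix},\qquad
\xi-\xi^\dagger=\begin{pmatrix}a-a^\vee&*\\ 2b&*\end{pmatrix},
\]
with $b=b(\xi)$. The first matrix gives the second assertion. The upper left entry of the identity $(\xi-\xi^\dagger)^\dagger(\xi-\xi^\dagger)=|\xi-\bar\xi|^2$ reads $\deg(a-a^\vee)+4\deg b=|\xi-\bar\xi|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $b=b(\omega)$. By \eqref{eq:scalar} the differential of $b$ vanishes, so $p\mid\deg b$.

If $b\ne0$, Lemma~\ref{lem:degree} gives $p\le\deg b\le D/4$. Also $e\omega\ne\omega e$, so $p$ is inert or ramified by Lemma~\ref{lem:lift}(1). In the ramified case it divides $D$.

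If $b=0$, then $e$ commutes with $\omega$. By \eqref{eq:e} and Lemma~\ref{lem:lift}(2) we have $p\mid f$. Thus $p\mid D$ and $D\ge3p^2>4p$.
\end{proof}

\section{Sharper bounds and Humbert surfaces}\label{sect:sharp}

Put $t=f^2/(f_1f_2)=f/\gcd(f_1,f_2)$, so that
\[
\sqrt{d_1d_2}=D/t=t\cdot\gcd(|d_1|,|d_2|).
\]
The gain of a factor $t$ over Theorem~\ref{thm:bound} comes from the congruence
\begin{equation}\label{eq:wedge}
\textstyle\bigwedge^2\omega\equiv0\pmod t\qquad\text{on }\bigwedge^2\Lambda .
\end{equation}
To see it, write $\bigwedge^2\Lambda=\bigwedge^2\mathfrak a_1\oplus(\mathfrak a_1\otimes\mathfrak a_2)\oplus\bigwedge^2\mathfrak a_2$, all products being over $\Z$. On the outer summands $\bigwedge^2\omega$ is $f^2\norm(\omega_0)$, and on the middle one it is $t\,(f_1\omega_0\otimes f_2\omega_0)$. For $\ell\ne p$, the congruence carries over to the Tate module $T_\ell\wt A\cong\Lambda\otimes\Z_\ell$.

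\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $e$ and $b=b(\omega)$ be as in Section~\ref{sect:offdiag}. Suppose first that $p\nmid t$. If $b=0$, we saw that $p\mid f$. Then $p$ divides both $f_1$ and $f_2$, and $\sqrt{d_1d_2}\ge3p^2>4p$. Let $b\ne0$. For each prime $\ell\mid t$, the degree of $b$ is, up to an $\ell$-adic unit, a $2\times2$ minor of $\omega$ on $T_\ell F_1\oplus T_\ell F_2$. So $t\mid\deg b$ by \eqref{eq:wedge}, and $pt\le\deg b\le D/4$.

Suppose next that $p\mid t$ and that the bound fails. Then $t\gcd(|d_1|,|d_2|)<4p\le4t$, which forces $\gcd(|d_1|,|d_2|)=3$ and $t=p$. After renumbering, $d_1=-3p^2$ and $d_2=-3$. We assume that $p$ is inert and contradict \eqref{eq:e}.

The ring $\End(\wt E_1)\otimes\Z_p$ is the maximal order of a division algebra over $\Q_p$, so it contains the integral element $\omega_0$. Since $p\omega_0\in\End(E_1)$, we get $\omega_0\in\End(\wt E_1)$, and hence $\omega_0\in\End(\wt A)$. Lemma~\ref{lem:degree} gives $4\deg b(\omega_0)\le3$. So $e$ commutes with $k$, and $e\in\End(A)[1/p]$ by Lemma~\ref{lem:lift}.

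As $k$ has class number one, we may scale the lattices so that $\mathfrak a_2=\co_k=\co_k\mathfrak a_1$. Then $p\co_k\subset\mathfrak a_1\subset\co_k$, both inclusions having index $p$. With respect to $E_1\times E_2$, write $e=(e_{ij})$ with $e_{ij}\in\co_k[1/p]$. The entries reduce to homomorphisms $\wt E_j\to\wt E_i$, so their degrees
\[
\norm(e_{11}),\qquad \norm(e_{22}),\qquad p\norm(e_{21}),\qquad \norm(e_{12})/p
\]
are integers. Because $p$ is inert, it follows that $e_{11},e_{22},e_{21}\in\co_k$ and $e_{12}\in p\co_k$. Now $e^2=e$ shows that $e_{11}$ is idempotent in the field $\co_k/p\co_k$, whence $e_{11}\in\Z+p\co_k=\co_{d_1}$. Therefore $e$ preserves $\Lambda$, that is, $e\in\End(A)$.
\end{proof}

Replacing $b$ by a commutator, we also recover the restriction on the primes in \cite[Theorem 1.4]{BYY}. We return to the setting of Section~\ref{sect:setup}, where $\dagger$ may now come from any principal polarization of $A=E_1\times E_2$. If $\wt A$ lies on the Humbert surface of discriminant $m$ and $A$ does not, there is an $x$ as in the following statement.

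\begin{proposition}
Let $x=x^\dagger\in\End(\wt A)\smallsetminus\End(A)$ satisfy $(2x-r)^2=m$ with $r,m\in\Z$. If $p\nmid D$, then $p$ is inert in $k$ and $p\le\frac m4\sqrt{d_1d_2}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lift}, the element $y=x\omega-\omega x$ is non-zero and $p$ is inert. Since $y$ is symmetric of trace zero, $y^2$ is a positive integer $n$ \cite[Lemma 2.2]{KR}. By \eqref{eq:scalar} it kills $\Lie(\wt A)$, so $p\mid n$. Moreover, $4y$ is the commutator of $2x-r$ and $\omega-\bar\omega$. The triangle inequality for the norm $(\frac14\tr z^\dagger z)^{1/2}$ gives $4\sqrt n\le2\sqrt{mD}$, that is, $n\le mD/4$.

It remains to show that $t\mid n$. Let $\ell\mid t$ be prime, and let $\langle\,,\rangle$ be the Weil pairing on $T_\ell\wt A$. For symmetric $z$ the form $\langle zu,v\rangle$ is alternating, so $\langle z\omega u,\omega v\rangle\in t\Z_\ell$ by \eqref{eq:wedge}. As the pairing is perfect and $\omega^\dagger\equiv-\omega\pmod t$, this says that $\omega z\omega\equiv0\pmod t$ on $T_\ell\wt A$. Taking $z=1,x,x^2$ we see that all four terms of $y^2$ vanish modulo $t$.
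\end{proof}

\section{Existence of a prime of stable bad reduction}\label{sect:exist}

\subsection{The theta function and the Green function}\label{sect:green}
In this subsection $C$ is a compact Riemann surface of genus two with Jacobian $A$. We choose a Weierstrass point $W$ and identify $C$ with its image $\Theta\subset A$ under $x\mapsto[x-W]$. Then $W=0$, $\Theta^2=2$, and $[-1]$ restricts to the hyperelliptic involution of $C$.

Let $\theta$ be the canonical section of $\co(\Theta)$, and let $dv$ be the invariant volume form of mass one on $A$. We give $\co(\Theta)$ the unique metric whose curvature form $\nu_0$ is translation invariant and for which
\begin{equation}\label{eq:normal}
\int_A\log\|\theta\|\,dv=0 .
\end{equation}
The form $\mu=\frac12\nu_0|_C$ is positive of mass one. Let $g(x,y)$ be its Green function \cite{Ar}. It is symmetric, locally equal to $\log|x-y|$ plus a smooth function near the diagonal $\Delta$, smooth elsewhere, and it satisfies
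\begin{equation}\label{eq:green}
\pp\, g(\cdot,y)=\mu-\delta_y,\qquad\int_Cg(\cdot,y)\,\mu=0 .
\end{equation}
Let $\psi\colon C\times C\to A$ be the difference map $\psi(x,y)=x-y$.

\begin{lemma}\label{lem:kappa}
We have $\psi^*\Theta=\Delta+(W\times C)+(C\times W)$, and there is a real constant $\kappa(C)$ such that
\begin{equation}\label{eq:kappa}
\log\|\theta(x-y)\|=g(x,y)+g(x,W)+g(y,W)+\kappa(C).
\end{equation}
\end{lemma}

\begin{proof}
For $y\ne W$ the translate $C-y$ differs from $\Theta$, so it meets $\Theta$ in two points counted with multiplicity. They are given by $x=y$ and $x=W$. Hence $\psi^*\Theta-\Delta-(W\times C)$ is a multiple of $C\times W$, and the multiple is one by symmetry in $x$ and $y$. Consequently $\log\|\theta(x-y)\|-g(x,y)-g(x,W)-g(y,W)$ is smooth on $C\times C$. It is harmonic in $x$ because $\nu_0$ is invariant and $\nu_0|_C=2\mu$. Being symmetric, it is constant.
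\end{proof}

The real invariant $(1,1)$-forms on $A$ form a space of dimension four, with the non-degenerate pairing $(\nu,\nu')=\int_A\nu\wedge\nu'$. Complete $\nu_0$ to an orthogonal basis $\nu_0,\dots,\nu_3$. For $j=1,2,3$ we have $\int_C\nu_j=(\nu_0,\nu_j)=0$. We put
\[
u_j(x)=-\int_Cg(x,y)\,\nu_j(y),\qquad
\eps_j=-\int_Cu_j\,\nu_j=\int_{C\times C}g(x,y)\,\nu_j(x)\nu_j(y).
\]
By \eqref{eq:green}, the function $u_j$ solves $\pp u_j=\nu_j|_C$.

\begin{lemma}\label{lem:energy}
We have $\eps_j<0$ for $j=1,2,3$, and
\[
2\kappa(C)+\sum_{j=1}^3\frac{\eps_j}{(\nu_j,\nu_j)}=0 .
\]
\end{lemma}

\begin{proof}
The Gauss map of $C\subset A$ is the canonical map $C\to\mathbb P^1$. It is surjective, so $\nu_j|_C\ne0$ and $u_j$ is not constant. By Stokes' theorem, $\eps_j=-\frac1{2\pi}\int_Cdu_j\wedge *du_j<0$.

The pullback of $dv$ under the difference map $A\times A\to A$ is the invariant form representing the class of the diagonal. On restriction to $C\times C$, only its component of type $(1,1)$ in each variable survives. The K\"unneth decomposition of the diagonal in dual bases therefore gives
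\[
\psi^*dv=\sum_{j=0}^3\frac{\nu_j(x)\nu_j(y)}{(\nu_j,\nu_j)} .
\]
Integrate \eqref{eq:kappa} against this form. The left hand side gives zero by \eqref{eq:normal}. On the right hand side, the term $j=0$ is $2\mu(x)\mu(y)$ and contributes $2\kappa(C)$ by \eqref{eq:green}. A term $j\ge1$ contributes $\eps_j/(\nu_j,\nu_j)$, because $\int_C\nu_j=0$.
\end{proof}

\subsection{Arithmetic intersection numbers}
Let $K$ be a number field, $S=\Spec\co_K$, and let $q\colon X\to S$ be smooth and projective with geometrically connected fibers of dimension $n$. We write hermitian line bundles additively, and $\sigma$ runs over the embeddings $K\to\C$. The arithmetic intersection number $\ol L_0\cdots\ol L_n$ is symmetric and multilinear, and for $n=0$ it is the arithmetic degree $\adeg$. We need only the following basic rules, see \cite[Sections 2 and 3]{BGS} or \cite[Chapter 5]{Mo}.
\begin{enumerate}
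\item[(I1)] If the divisor $Y$ of a section $s$ of $L_0$ is smooth over $S$ or empty, then
\[
\ol L_0\cdots\ol L_n=\ol L_1|_Y\cdots\ol L_n|_Y-\sum_\sigma\int_{X_\sigma}\log\|s\|\,c_1(\ol L_1)\cdots c_1(\ol L_n).
\]
\item[(I2)] For $\ol N$ on $S$ we have $q^*\ol N\cdot\ol L_1\cdots\ol L_n=\adeg(\ol N)\,(L_1\cdots L_n)$, where the last intersection number is taken on the generic fiber.
\item[(I3)] Pullback by a finite surjective $S$-morphism $X\to X$ multiplies arithmetic intersection numbers by its degree.
\end{enumerate}
Since $X$ is regular and the fibers of $q$ are integral, a line bundle which is trivial on the generic fiber is a pullback from $S$. If it carries a metric of curvature zero, then the metric is a pullback as well.

\subsection{Curves with good reduction everywhere}
Let $C$ be a genus two curve over $K$ with a smooth projective model $\calC\to S$ and a rational Weierstrass point $W$. We use $W$ to embed $\calC$ as a divisor in the abelian scheme $\calA=\Pic^0_{\calC/S}$, so that $W$ becomes the zero section. Let $\ol\Theta$ be $\co(\calC)$ with the metrics of Section~\ref{sect:green}, and put
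\[
h=\adeg(0^*\ol\Theta),\qquad\kappa=\sum_\sigma\kappa(C_\sigma).
\]
We call a hermitian line bundle $\ol L$ on $\calA$ \emph{cubical} if its generic fiber is symmetric, its curvature forms are invariant, and $0^*\ol L$ is isometrically trivial. Every symmetric line bundle on $A=\calA_K$ has a cubical extension: choose any extension $\ol L$ with invariant curvature and subtract $q^*0^*\ol L$.

\begin{lemma}\label{lem:cubical}
We have $(\ol\Theta|_\calC)^2=6h$, and $(\ol L|_\calC)^2=h\,(L\cdot L)$ for every cubical $\ol L$.
\end{lemma}

\begin{proof}
If $\ol L$ is cubical, then $[2]^*\ol L-4\ol L$ is trivial on $A$ by the theorem of the cube, has curvature zero, and is trivial along the zero section. So it is trivial. By (I3), the product $T$ of any three cubical bundles satisfies $4^3T=2^4T$, and hence $T=0$.

As $\ol\Theta-q^*0^*\ol\Theta$ is cubical, (I2) now gives $\ol\Theta\cdot\ol L{}^2=h\,(L\cdot L)$ and $\ol\Theta{}^3=3h\,\Theta^2=6h$. Finally apply (I1) to the section $\theta$. The integrals vanish by \eqref{eq:normal}, since $c_1(\ol L)^2$ and $c_1(\ol\Theta)^2$ are multiples of $dv$.
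\end{proof}

\begin{proposition}\label{prop:five}
We have $2\kappa+5h=0$.
\end{proposition}

\begin{proof}
Let $\ol W$ on $\calC$ and $\ol\Delta$ on $\calC\times_S\calC$ be the bundles $\co(W)$ and $\co(\Delta)$, metrized by $\log\|1\|=g(x,W)$ and $\log\|1\|=g(x,y)$. Put $w=\adeg(W^*\ol W)$. By (I1) and \eqref{eq:green} we also have $\ol W{}^2=w$.

The difference map $\psi\colon\calC\times_S\calC\to\calA$ is surjective on each fiber, so $\psi^*\calC$ has no vertical component. Lemma~\ref{lem:kappa} therefore gives an isometry
\[
\psi^*\ol\Theta\cong\ol\Delta+\mathrm{pr}_1^*\ol W+\mathrm{pr}_2^*\ol W+q^*\ol N,
\]
where $\ol N$ is $\co_K$ with $\log\|1\|_\sigma=\kappa(C_\sigma)$, so that $\adeg\ol N=-\kappa$. Restricting to $\calC\times W$ we find
\[
\ol\Theta|_\calC\cong2\ol W+q^*\ol M,\qquad \ol M=W^*\ol W+\ol N,\qquad\adeg\ol M=w-\kappa .
\]
The degree along $W$ gives $h=3w-\kappa$. By Lemma~\ref{lem:cubical}, the self-intersection gives $6h=4w+4(w-\kappa)$. Eliminating $w$ we obtain the assertion.
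\end{proof}

\begin{proposition}\label{prop:three}
Assume that the classes of line bundles on $A$ span a space of dimension four in $\NS(A_{\ol K})\otimes\Q$. Then $h\ne0$ and $2\kappa+3h=0$.
\end{proposition}

\begin{proof}
Choose line bundles $L_1,L_2,L_3$ on $A$ which together with $\Theta$ form an orthogonal basis of this space. They have degree zero on $C$. Replacing $L_j$ by $L_j+[-1]^*L_j$ doubles its class and makes it symmetric. It also makes $L_j|_C$ trivial, because the hyperelliptic involution acts on $\Pic^0(C)$ as $-1$.

Let $\ol L_j$ be a cubical extension. For each $\sigma$, the curvature forms of $\ol\Theta,\ol L_1,\ol L_2,\ol L_3$ are an orthogonal basis $\nu_0,\dots,\nu_3$ as in Section~\ref{sect:green}, with $(\nu_j,\nu_j)=(L_j\cdot L_j)$. We write $u_{j,\sigma}$ and $\eps_{j,\sigma}$ for the associated quantities.

The line bundle $L_j|_\calC$ is a pullback from $S$ and is trivial along $W$, so it has a nowhere vanishing section $s_j$. On $C_\sigma$ we have $\pp\log\|s_j\|=\nu_j|_{C_\sigma}$, and hence $\log\|s_j\|-u_{j,\sigma}$ is constant. Since $\int_{C_\sigma}\nu_j=0$, Lemma~\ref{lem:cubical} and (I1) give
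\[
h\,(L_j\cdot L_j)=(\ol L_j|_\calC)^2=-\sum_\sigma\int_{C_\sigma}u_{j,\sigma}\,\nu_j=\sum_\sigma\eps_{j,\sigma}.
\]
The right hand side is negative by Lemma~\ref{lem:energy}, so $h\ne0$. Summing the identity of that lemma over $\sigma$, we get $2\kappa+3h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Every CM type of a biquadratic field is induced from an imaginary quadratic subfield. So $J(C)$ is geometrically isogenous to the square of a CM elliptic curve, and its geometric Picard number is four. Suppose that $C$ has no prime of stable bad reduction. Over a suitable number field it then has a smooth model and a rational Weierstrass point, and the hypothesis of Proposition~\ref{prop:three} holds. Propositions~\ref{prop:five} and~\ref{prop:three} give $5h=3h$ and $h\ne0$, which is absurd.
\end{proof}

\section{An example and remarks}\label{sect:example}

\begin{example}\label{ex:28}
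We show that $p\mid D$ cannot be replaced by $p\mid\frac D4$ in Theorem~\ref{thm:bound} when $p=2$. Let $\co=\Z[\sqrt{-7}]$ and $E=\C/\co$. The Hermitian form
\[
H(x,y)=2|x|^2+2\operatorname{Re}(\sqrt{-7}\,\bar xy)+4|y|^2=\tfrac12\big(|2x+\sqrt{-7}\,y|^2+|y|^2\big)
\]
on $\co^2$ is positive definite of determinant one, so it defines a principal polarization of $E^2$. As $\Pic(\co)$ is trivial, a splitting of this polarization would give a vector $v\in\co^2$ with $H(v)=1$. But $H$ takes only even values on $\co^2$. The polarized surface is thus the Jacobian of a genus two curve $C$, with $D=28$.

The prime $2$ splits in $\Q(\sqrt{-7})$, and above $2$ we have $\End(\wt E)=\co_{-7}$. The vector $v=(\frac{1-\sqrt{-7}}2,1)$ satisfies $H(v)=1$. It defines an elliptic curve of degree one in $\wt E^2$, so the reduced polarization splits. Hence $C$ has stable bad reduction at $2$, although $2$ is not inert and $D/4=7$.
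\end{example}

\begin{remark}
Up to a positive constant factor, $-\kappa(C)$ is the invariant $\varphi$ of Kawazumi and Zhang \cite{Zh}. Proposition~\ref{prop:five} is a form of Zhang's identity $\omega_a^2=\frac25\sum_\sigma\varphi(C_\sigma)$ for the dualizing sheaf of a genus two curve with good reduction everywhere.
\end{remark}

\begin{remark}
Pioline \cite{Pi} identified $\varphi$ in genus two with the theta lift of a weakly holomorphic form of weight $-5/2$. Up to normalization, this lift is the higher Green function of the decomposable locus used in \cite[Section 6]{BYY}. The two proofs of Theorem~\ref{thm:exist} thus exploit the sign of the same function. In ours the sign is that of a Dirichlet integral, and the three line bundles $L_j$ take the place of the CM value formulas.
\end{remark}

\end{document}
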